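\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cyc}{\mathfrak{S}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp obstructions of optimal order for quasi-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Case's sharp obstructions to the existence of quasi-Einstein scales require the weighted Weyl curvature to be injective. We remove this assumption. If its kernel has dimension at most $\nu$, then the curvature of a prolongation connection and its first $\lfloor\nu/2\rfloor+1$ covariant derivatives decide whether a scale exists. This covers conformally Einstein metrics, static metrics and gradient Ricci solitons. For every $\nu\geq2$, we show by examples that no test using fewer derivatives of the metric is sharp. The examples cover all of these problems except that of steady solitons.
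\end{abstract}
\maketitle

\section{Introduction}

Many distinguished Riemannian metrics solve the quasi-Einstein equation
\begin{equation}
\label{eqn:qe}
\Ric+\nabla^2f-a\,df\otimes df=\mu g
\end{equation}
for a function $f$ and constants $a,\mu$. Among them are gradient Ricci solitons, static metrics, and the bases of Einstein warped products. When $g$ is given, \eqref{eqn:qe} is an overdetermined system for $f$. One may then ask for a \emph{sharp} obstruction: a condition on the curvature of $g$ which holds exactly when $f$ exists.

The model for this question is the search for an Einstein metric in a conformal class. Kozameh, Newman and Tod~\cite{KNT}, Listing~\cite{Listing}, and Gover and Nurowski~\cite{GN} answered it under successively weaker nondegeneracy assumptions on the Weyl tensor; see also~\cite{Gover}. Bartnik and Tod~\cite{BT} treated static three-manifolds with distinct Ricci eigenvalues. Case~\cite{Case} extended these results to quasi-Einstein scales on smooth conformal measure spaces. He showed that a scale exists if and only if the curvature of a tractor connection and its first derivative have a common kernel, and he deduced obstructions for static metrics and gradient Ricci solitons. His standing assumption is \emph{weak genericity}, which means that the weighted Weyl curvature annihilates no nonzero vector.

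Less is known when this assumption fails. For conformally Einstein metrics, Alt~\cite{Alt} gave an algorithm which applies when the orthogonal complement of the kernel of the Weyl tensor is not integrable. Garc\'ia-Parrado, Herrera and Vadillo~\cite{GHV} gave conditions which, in the degenerate case, involve an undetermined auxiliary tensor. There is also a general principle, familiar from Nomizu's work on Killing fields~\cite{Nomizu}: the common kernels of successive derivatives of the curvature eventually stabilize. If the kernel of the weighted Weyl curvature has dimension at most $\nu$, this principle shows that $\nu+1$ derivatives suffice near a generic point.

In this article we remove the genericity assumption and find the exact number of derivatives required. It is
\[ r=\lfloor\nu/2\rfloor+1 . \]
Theorem~\ref{thm:positive} says that positive quasi-Einstein scales exist locally if and only if the curvature and its first $r$ derivatives annihilate a continuous section with positive leading component. It holds for all smooth metrics, without any constant rank hypothesis, and includes static metrics and gradient Ricci solitons. Theorem~\ref{thm:determinant} is the corresponding statement for polynomial invariants. For $\nu=0$ these results reduce to~\cite[Theorem~4.6 and Corollary~4.8]{Case}.

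Theorem~\ref{thm:optimal} shows that $r$ is optimal. For each $\nu\geq2$ it produces a metric which has no local quasi-Einstein scale, although at each point its $(r+2)$-jet is the jet of a metric which has one. Our obstruction depends on the $(r+3)$-jet, so no sharp obstruction of any kind has lower order. In particular, Case's obstruction ceases to be sharp without genericity, already in dimension nine, and no fixed number of derivatives works in all dimensions. We do not prove optimality for steady solitons.

This article is organized as follows. Section~\ref{sec:bg} describes the connection and its curvature. Section~\ref{sec:filtration} shows that the kernels of successive derivatives lose at least two dimensions at each step but the last, which is the source of the factor $\frac12$. Section~\ref{sec:result} combines this with unique continuation to obtain the obstructions. Section~\ref{sec:examples} contains the examples, and Section~\ref{sec:conclusion} records what remains open.

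\section{Background}
\label{sec:bg}

\subsection{Quasi-Einstein scales}

Throughout, $M$ is connected, $n=\dim M\geq3$, and metrics are smooth and Riemannian. A smooth conformal measure space has a unique metric $g$ in which its density is $v=1$. We therefore regard it as a Riemannian manifold $(M,g)$ together with a dimensional parameter $m$ and a characteristic constant $\mu$. We allow $m=\infty$, and exclude only $m=2-n$, for which the scale drops out of the equation. Set
\[ Q=\Ric-\mu g,\qquad a=\frac1{2-m-n}, \]
with $a=0$ if $m=\infty$. In the metric $g$, the equations of~\cite[Section~2.2]{Case} take the following form.

\begin{defn}
For finite $m\neq0$, a \emph{quasi-Einstein scale} is a function $u\not\equiv0$ with $\nabla^2u=auQ$. For $m=0$ only the tracefree part of this equation is imposed. For $m=\infty$, a quasi-Einstein scale is a function $f$ with $\nabla^2f=-Q$, and every such scale is called \emph{positive}.
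\end{defn}

For finite $m\ne0$, positive scales $u=e^{-af}$ correspond to solutions of~\eqref{eqn:qe}. For $m=0$ they correspond to Einstein metrics $u^{-2}g$. The case $m=1-n$, that is $a=1$, is the \emph{static case}. In it we always assume that the scalar curvature is $R=(n-1)\mu$, so that scales are exactly static potentials.

For $m\neq0$ let $\mE=\bR\oplus TM$, with the connection
\begin{equation}
\label{eqn:D}
D_x(\sigma,\omega)=\bigl(x\sigma+a\lp\omega,x\rp,\ \nabla_x\omega+\sigma Qx\bigr).
\end{equation}
If $a\neq0$, its nonzero parallel sections are the pairs $(u,-a^{-1}\nabla u)$ with $u$ a scale (cf.~\cite{HPW}). If $a=0$, its parallel sections with $\sigma=1$ are locally the pairs $(1,\nabla f)$ with $f$ a scale.

We use $\Rm(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$, and likewise for the curvature $\Omega$ of $D$. For a $TM$-valued two-form $T$ and an orthonormal frame $\{e_i\}$, we write $T(x,y,w)=\lp T(x,y),w\rp$, $\tr T=\sum T(e_i,\cdot,e_i)$ and $\delta T=\sum(\nabla_{e_i}T)(e_i,\cdot)$. For $I=(\sigma,\omega)$ one finds $\Omega I=(0,F_I)$, where
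\begin{equation}
\label{eqn:F}
F_I(x,y)=\Rm(x,y)\omega+\sigma\,dQ(x,y)+a\bigl(\lp\omega,y\rp Qx-\lp\omega,x\rp Qy\bigr).
\end{equation}

\subsection{Curvature and nullity}

Let $\kappa$ be a function such that
\begin{equation}
\label{eqn:kappa}
(1-a)\kappa+\mu+a\tr Q=0 .
\end{equation}
It is unique if $a\neq1$ and arbitrary in the static case. Put $S=Q-\frac\kappa2g$, $Y=dS$, and
\begin{align*}
A(x,y)\omega&=\Rm(x,y)\omega+a\bigl(\lp\omega,y\rp Sx-\lp\omega,x\rp Sy+S(\omega,y)x-S(\omega,x)y\bigr),\\
\beta_I&=a(Q-\kappa g)\omega+\tfrac\sigma2\,d\kappa .
\end{align*}
Then $A$ is an algebraic curvature tensor, and
\begin{equation}
\label{eqn:G}
G_I(x,y):=A(x,y)\omega+\sigma Y(x,y)=F_I(x,y)+\beta_I(y)x-\beta_I(x)y .
\end{equation}
Taking traces and using~\eqref{eqn:kappa} gives
\begin{equation}
\label{eqn:traces}
a\tr F_I=(1-a)\beta_I,\qquad a\tr G_I=\bigl(1+a(n-2)\bigr)\beta_I .
\end{equation}
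Thus $F_I$ is a linear function of $G_I$ with constant coefficients if $m\neq0$, and $G_I$ is such a function of $F_I$ if $a\neq1$. If $m=0$, then $A$ is the Weyl tensor.

For $m=0$ we instead let $\mE=\bR\oplus TM\oplus\bR$, with
\begin{equation}
\label{eqn:D0}
D_x(\sigma,\omega,\rho)=\bigl(x\sigma+a\lp\omega,x\rp,\ \nabla_x\omega+\sigma Qx+\rho x,\ x\rho+\beta_I(x)\bigr).
\end{equation}
Its nonzero parallel sections again correspond to scales $u=\sigma$, and its curvature is
\begin{equation}
\label{eqn:Omega0}
\Omega I=\bigl(0,\ G_I,\ aY(\cdot,\cdot,\omega)\bigr).
\end{equation}
We write $X=(0,0,1)$. When $m\neq0$, third entries are to be omitted. For finite $m$, a nonzero parallel section cannot have $\sigma\equiv0$ on an open set.

\begin{defn}
The \emph{nullity space} is $\mN=\{\omega:F_{(0,\omega)}=0\}$ if $m\neq0$, and $\mN=\ker A$ if $m=0$. The \emph{nullity} is its dimension.
\end{defn}

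\begin{lem}
\label{lem:nullity}
If $m\neq0$, then $\mN$ lies in a single eigenspace of $Q$. If $a\neq1$, or if $a=1$ and $\kappa$ is the corresponding eigenvalue, then $\mN=\ker A$.
\end{lem}

\begin{proof}
If $a=0$, then $A=\Rm$ and $\Ric$ vanishes on $\mN$. Let $a\neq0$ and $\omega\in\mN$. The identity $F_{(0,\omega)}(x,y,\omega)=0$ says that $Q\omega$ is a multiple of $\omega$, which proves the first claim. Now $\beta_{(0,\omega)}=0$, by~\eqref{eqn:traces} or by the choice of $\kappa$, so $A\omega=0$. The reverse inclusion follows from~\eqref{eqn:G} and~\eqref{eqn:traces}.
\end{proof}

\begin{remark}
\label{rk:tractor}
Formulas~\eqref{eqn:D0} and~\eqref{eqn:Omega0} make sense for other values of $m$. For finite $m\notin\{-n,1-n\}$, the substitution $(\sigma,\omega,\rho)\mapsto(\sigma,-a\omega,-a(\rho+\frac12\kappa\sigma))$ turns~\eqref{eqn:D0} into the tractor connection $\nabla^W$ of~\cite{CaseT,Case}. The weighted Schouten tensor is $-aS$, the weighted Weyl curvature is $A$ up to sign convention, and $\mathcal T^W=\{\rho=0\}$. So weak genericity means nullity zero. For solitons and static metrics, nullity zero is the hypothesis of~\cite[Theorems~5.2 and~5.3]{Case}.
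\end{remark}

The next lemma is a form of the divergence identities of~\cite[Section~3]{Case} which holds for all $m$. The symbol $\mathfrak S$ denotes the cyclic sum over $x,y,w$.

\begin{lem}
\label{lem:bianchi}
Let $B=\delta Y-\sum A(e_i,\cdot)Qe_i$, and set
\[ Z_I(y,w)=\sigma B(y,w)-(1+a)Y(\omega,w,y)-aY(\omega,y,w). \]
Every section $I$ of $\mE$ satisfies
\begin{align}
\label{eqn:dG} dG_I(x,y,w)&=\cyc\bigl(G_{D_xI}(y,w)-aY(x,y,\omega)w\bigr),\\
\label{eqn:divG} \delta G_I(y,w)&=\textstyle\sum_i G_{D_{e_i}I}(e_i,y,w)+Z_I(y,w).
\end{align}
If $G$ vanishes on a parallel section of the form $u\cdot(1,K,\ast)$ with $u>0$, then for all $I$,
\begin{equation}
\label{eqn:factor}
Y(x,y,\omega)=G_I(x,y,K),\qquad Z_I(y,w)=(1+a)G_I(K,y,w)+aG_I(K,w,y).
\end{equation}
The first of these identities needs only $G_{(1,K,\ast)}=0$.
\end{lem}

\begin{proof}
By~\eqref{eqn:kappa}, $a\,\delta S=-\frac12d\kappa$. The second Bianchi identity and its contraction therefore give
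\begin{align*}
\cyc(\nabla_xA)(y,w)\omega&=a\,\cyc\bigl(\lp\omega,w\rp Y(x,y)-Y(x,y,\omega)w\bigr),\\
\textstyle\sum_i\lp(\nabla_{e_i}A)(e_i,y)\omega,w\rp&=-(1+a)Y(\omega,w,y).
\end{align*}
Also $dY(x,y,w)=\cyc\Rm(x,y)Sw=\cyc A(x,y)Qw$. Now differentiate $G_I=A\omega+\sigma Y$, and express $d\sigma$ and $\nabla\omega$ through $DI$. This yields~\eqref{eqn:dG} and~\eqref{eqn:divG}. When $m=0$, the terms containing $\rho$ vanish because $A$ is tracefree and satisfies the first Bianchi identity.

If $G_{(1,K,\ast)}=0$, then $Y=-AK$ and $G_I=A(\omega-\sigma K)$, which gives the first identity in~\eqref{eqn:factor}. Applying~\eqref{eqn:divG} to the parallel section gives $Z_{(1,K,\ast)}=0$. Hence $Z_I=Z_{(0,\omega-\sigma K,0)}$, and the second identity follows from the pair symmetry of $A$.
\end{proof}

\section{Derivatives of the Curvature}
\label{sec:filtration}

We couple $D$ to the Levi-Civita connection, and define
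\[ \Phi_j(I)=\bigl(\Omega I,(\nabla\Omega)I,\dotsc,(\nabla^j\Omega)I\bigr),\qquad \mK_j=\ker\Phi_j,\qquad\mK_{-1}=\mE . \]
The map $\Phi_j$ depends on the $(j+3)$-jet of $g$, and it annihilates parallel sections.

Write $T=O(k)$ at $p$ if the derivatives of $T$ of order less than $k$ vanish at $p$. The \emph{radial extension} of $I\in\mE_p$ is obtained by parallel transport along the geodesics from $p$. In polar coordinates $(t,\vartheta^i)$ it satisfies
\begin{equation}
\label{eqn:radial}
D_{\partial_t}I=0,\qquad D_{\partial_t}D_{\partial_i}I=\Omega(\partial_t,\partial_i)I .
\end{equation}
In particular, $DI=0$ and $|\nabla DI|\leq C|\Omega I|$ at $p$.

\begin{lem}
\label{lem:jets}
An element of $\mE_p$ lies in $\mK_j$ if and only if it extends to a section with $DI=O(j+2)$ at $p$.
\end{lem}

\begin{proof}
If $I\in\mK_j$, its radial extension has $\Omega I=O(j+1)$, and we integrate~\eqref{eqn:radial}. Conversely, $DI=O(j+2)$ implies $\Omega I=O(j+1)$, and $(\nabla^i\Omega)I=\nabla^i(\Omega I)=0$ at $p$ for $i\leq j$.
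\end{proof}

Fix $r\geq1$. Call a point \emph{regular} if $\mN$, $\mK_0,\dotsc,\mK_{r+1}$ and $\mK_1\cap\{\sigma=0\}$ have constant rank near it. By semicontinuity, the regular points form an open dense set. For the rest of this section we work on a connected open set of regular points. If $m=\infty$, we assume there that $\mK_1\not\subset\{\sigma=0\}$.

Let $I$ be a section of $\mK_j$, where $0\le j\le r$. Differentiating $\Phi_j(I)=0$ shows that $DI$ takes values in $\mK_{j-1}$, and that at any point
\begin{equation}
\label{eqn:next}
I\in\mK_{j+1}\iff DI\in T^\ast M\otimes\mK_j .
\end{equation}
Thus, with $V_j=\mK_{j-1}/\mK_j$, the connection induces injective bundle maps
\[ \alpha_j\colon V_{j+1}\to T^\ast M\otimes V_j,\qquad \alpha_j(x)[I]=[D_xI] . \]
Since $\Omega$ annihilates $\mK_j$, they satisfy
\begin{equation}
\label{eqn:commute}
\alpha_{j-1}(x)\alpha_j(y)=\alpha_{j-1}(y)\alpha_j(x)\qquad(j\geq1).
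\end{equation}

The following lemma is the key step. It uses both the Riemannian signature and the fact that $Q$ comes from the Ricci tensor.

\begin{lem}
\label{lem:rankone}
Suppose $V_2\neq0$. Then $\mK_0$ is spanned by $\{(0,\omega,0):\omega\in\mN\}$, an element $I_\ast=(1,K,0)$ and, if $m=0$, the element $X$. Moreover, for $j\geq1$ no element of the image of $\alpha_j$ has rank one.
\end{lem}

\begin{proof}
Suppose first that $\mK_1\subset\{\sigma=0\}$, so that $a\neq0$. Let $(0,\omega,\rho)$ be a nonvanishing section of $\mK_1$. If $\omega=0$ at some point, then $m=0$ and $X\in\mK_1$ there. By~\eqref{eqn:next}, $(0,x,0)\in\mK_0$ for all $x$, so $\Omega=0$ by~\eqref{eqn:Omega0}. As the ranks are constant, this contradicts $V_2\neq0$. Hence $\omega\neq0$, and $D_\omega(0,\omega,\rho)$ is an element of $\mK_0$ with $\sigma\neq0$. So $I_\ast$ exists in every case. If $m=0$, then $\mK_0=\ker G$ by~\eqref{eqn:Omega0} and~\eqref{eqn:factor}. This proves the first claim.

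Since $\alpha_1$ is injective, $\rk\mK_0\geq2$. In the static case this gives $\mN\neq0$, and we choose $\kappa$ as in Lemma~\ref{lem:nullity}. Thus $\mN=\ker A$ for every $m$.

Suppose that $\alpha_j(v)=\xi\otimes v'\neq0$. By~\eqref{eqn:commute}, $\alpha_{j-1}(v')=\xi\otimes v''$, and this is nonzero by injectivity. So it suffices to treat $j=1$. Write $v'=[I]$ and $v''=[(0,e,0)]$, where $0\neq e\perp\mN$. We will reach a contradiction by showing that $Ae=0$.

\emph{Case 1: $\mK_1\not\subset\{\sigma=0\}$.} We may take $I=(0,\omega,\rho)$ with $\omega\in\mN$, and extend it as a section of $\mK_0\cap\{\sigma=0\}$. Put $G_\ast=G_{I_\ast}$. Then
\[ G_I=0,\qquad G_{D_xI}=\xi(x)Ae+a\lp\omega,x\rp G_\ast,\qquad Y=G_\ast-AK . \]
As $A(\omega,\cdot)=0$, identity~\eqref{eqn:divG} becomes
\begin{equation}
\label{eqn:key}
\lp A(\xi,y)e,w\rp=(1+a)\,G_\ast(\omega,w,y).
\end{equation}
If $a\neq1$, then $G_\ast=0$. If $a=1$, then $\omega\neq0$, and by~\eqref{eqn:G} the right side of~\eqref{eqn:key} is
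\[ 2\beta_\ast(w)\lp\omega,y\rp-2\beta_\ast(\omega)\lp w,y\rp,\qquad\beta_\ast=\beta_{I_\ast}. \]
Taking $y=w=e$ gives $\beta_\ast(\omega)=0$, and then taking $y=\omega$ gives $\beta_\ast=0$. So $G_\ast=0$ at the point in this case too. Now $Y(\cdot,\cdot,\omega)=0$, so~\eqref{eqn:dG} gives $\xi\wedge Ae=0$, while~\eqref{eqn:key} gives $\imath_\xi Ae=0$. Since $|\xi|^2\neq0$, we conclude that $Ae=0$.

\emph{Case 2: $\mK_1\subset\{\sigma=0\}$.} Now $v=[(0,\omega,\rho)]$ with $0\neq\omega\in\mN$. Comparing first entries in $\alpha_1(v)=\xi\otimes[I]$ shows that $\xi$ is a multiple of $\omega$. The Bianchi identity for $\Omega$, applied to a section of $\mK_0$ through $I$, gives $\xi\wedge\Omega J=0$ for $J=(0,e,0)$. Thus $\Omega(x,y)J=0$ for $x,y\perp\omega$. If $m=0$, this and $A(\omega,\cdot)=0$ give $Ae=0$. If $m\neq0$, we obtain
\[ A(x,y)e=\beta_J(y)x-\beta_J(x)y\qquad(x,y\perp\omega). \]
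Here $\beta_J(\omega)=0$, because $(Q-\kappa g)\omega=0$. Taking the trace gives $\tr G_J=(n-2)\beta_J$. By~\eqref{eqn:traces}, $\beta_J=0$, and again $Ae=0$.
\end{proof}

\begin{prop}
\label{prop:stable}
Suppose that the nullity is at most $\nu$ and that $2r>\min\{\nu,n-2\}$. Then $\mK_r$ is locally spanned by parallel sections.
\end{prop}

\begin{proof}
If $V_{r+1}=0$, then $D$ preserves $\mK_r$ by~\eqref{eqn:next}, and is flat on it. So suppose $V_{r+1}\neq0$. The injectivity of the $\alpha_j$ and Lemma~\ref{lem:rankone} give $\dim V_j\geq2$ for $1\leq j\leq r$. Also $\mK_0\neq\mE$, so $A\neq0$ and $\dim\mN\leq n-2$. If $m\neq0$, it follows that
\[ 2r+1\leq\rk\mK_0=\dim\mN+1\leq\min\{\nu,n-2\}+1, \]
a contradiction.

If $m=0$, then $\rk\mK_0=\dim\mN+2$, so it suffices to show that $\dim V_1\geq3$. Otherwise, for $0\neq v\in V_2$ the map $x\mapsto\alpha_1(x)v$ is onto $V_1$ and has a kernel $H$ of codimension two. By~\eqref{eqn:commute}, $\alpha_0(y)=0$ for $y\in H$. Since $\alpha_0(y)[X]=[(0,y,0)]$, we get $H\subset\mN$. Thus $A$ is a tracefree curvature tensor supported on a plane, and so $A=0$. This is again a contradiction.
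\end{proof}

\section{Sharp Obstructions}
\label{sec:result}

In this section, $(M^n,g)$ has nullity at most $\nu$ at every point, and
\[ r=\lfloor\nu/2\rfloor+1 . \]
The same proofs apply with $r=\lfloor n/2\rfloor$, whatever the nullity.

\begin{thm}
\label{thm:positive}
Let $m\in\bR\cup\{\infty\}$, $m\neq2-n$. Every point of $M$ has a neighborhood admitting a positive quasi-Einstein scale if and only if there is a continuous section $I$ of $\mE$ such that
\[ \sigma>0,\qquad\Phi_r(I)=0 . \]
If these conditions hold and $M$ is simply connected, then $M$ admits a global quasi-Einstein scale.
\end{thm}

When $m$ is finite, the global scale may have zeros. If we allow zeros from the start, the obstruction is a system of polynomial invariants, namely the maximal minors of $\Phi_r$.

\begin{thm}
\label{thm:determinant}
Let $m\neq2-n$ be finite. Then $\Lambda^{\rk\mE}\Phi_r\equiv0$ if and only if every point of some open dense set has a neighborhood admitting a quasi-Einstein scale.

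Suppose moreover that $M$ is simply connected, and either that $g$ is real analytic, or that the nullity is constant and $m\neq1-n$. Then $\Lambda^{\rk\mE}\Phi_r\equiv0$ if and only if $M$ admits a quasi-Einstein scale.
\end{thm}

\begin{remark}
For $m\neq0$ in the range of Remark~\ref{rk:tractor}, one may replace $\Phi_r$ by the curvature of $\nabla^W$ and its first $r$ derivatives, restricted to $\mathcal T^W$. Indeed, this map annihilates $D$-parallel sections, since they have $\beta_I=0$. Conversely, by the proof of Lemma~\ref{lem:jets}, an element of its kernel extends with $\nabla^WI=O(r+2)$. Then $G_I$, and hence $\beta_I$, is $O(r+1)$. So $\rho=O(r+2)$, and the element lies in $\mK_r$. Thus the case $\nu=0$ recovers~\cite[Theorem~4.6 and Corollary~4.8]{Case}.
\end{remark}

To pass from regular points to all points we use unique continuation. Coupling an elliptic inequality to a transport equation, as we do below, is a method used by Alexakis~\cite{Alexakis} and, for holonomy, by Kotschwar~\cite{Kotschwar}.

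\begin{prop}
\label{prop:continuation}
Suppose that $g$ is real analytic, or that every point has a neighborhood on which
\begin{equation}
\label{eqn:estimate}
|(\Delta\Omega)I|\leq C|\Phi_1(I)|\qquad\text{for all }I\in\mE .
\end{equation}
Then every germ of a parallel section can be continued along every path. In particular, the values of local parallel sections form a smooth subbundle of $\mE$.
\end{prop}

\begin{proof}
The injectivity radius is locally bounded below. So it suffices to show that if $I$ is parallel near $p$, its radial extension to a ball $\{t<t_0\}$ inside the injectivity radius is parallel. This is clear in the analytic case. Otherwise, put $E=DI$ and $T=\Omega I$. Both vanish for $t\leq2\varepsilon$, for some $\varepsilon>0$. Fix $t_1<t_2<t_0$. By~\eqref{eqn:estimate}, on $\{t\leq t_2\}$,
\begin{equation}
\label{eqn:pde}
|\Delta T|\leq C\bigl(|T|+|\nabla T|+|E|+|\nabla E|\bigr).
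\end{equation}

Let $\phi=e^{-\lambda t}$ with $\lambda$ large. The Carleman estimate for the Laplacian~\cite[Chapter~VIII]{Hormander} gives
\[ \tau\int e^{2\tau\phi}\bigl(|w|^2+|\nabla w|^2\bigr)\leq C\int e^{2\tau\phi}|\Delta w|^2 \]
for all large $\tau$ and all $w$ supported in $\{\varepsilon\leq t\leq t_2\}$. It holds for sections as well as functions, because first-order terms can be absorbed. Let $\|\cdot\|$ be the $L^2$ norm on $\{\varepsilon\leq t\leq t_1\}$ with weight $e^{2\tau\phi}$. Applying the estimate to $T$ times a cutoff equal to $1$ on $\{t\leq t_1\}$, we get
\[ \tau\bigl(\|T\|^2+\|\nabla T\|^2\bigr)\leq C\|\Delta T\|^2+Ce^{2\tau\phi(t_1)} . \]
By~\eqref{eqn:radial}, in a radially parallel frame the components of $E$ are integrals from $\varepsilon$ to $t$ of components of $T$. As the weight decreases in $t$, we have $\|E\|+\|\nabla E\|\leq C(\|T\|+\|\nabla T\|)$, with $C$ independent of $\tau$. Together with~\eqref{eqn:pde}, this gives $\|T\|\leq Ce^{\tau\phi(t_1)}$ for large $\tau$. Letting $\tau\to\infty$ shows that $T$, and hence $E$, vanishes for $t<t_1$.
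\end{proof}

\begin{lem}
\label{lem:estimate}
The estimate~\eqref{eqn:estimate} holds locally in each of the following situations.
\begin{enumerate}
\item There is a continuous section $I_\ast$ with $\sigma>0$ such that, for $q$ in a dense set, $I_\ast(q)$ is the value of a local parallel section.
\item The nullity is constant, $a\neq1$, and positive scales exist near each point of a dense set.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that near a point $q$ there are smooth bundle maps $L_1,L_2$ with
\begin{equation}
\label{eqn:L}
Y(\cdot,\cdot,\omega)=L_1G_I,\qquad Z_I=L_2G_I\qquad\text{for all }I\in\mE.
\end{equation}
Extend $I\in\mE_q$ radially. Then~\eqref{eqn:dG}, \eqref{eqn:divG}, their first derivatives, and the Weitzenb\"ock formula give, at $q$,
\begin{equation}
\label{eqn:DeltaG}
|\delta G_I|\leq C|G_I|,\qquad|\Delta G_I|\leq C\bigl(|\Omega I|+|G_I|+|\nabla G_I|\bigr).
\end{equation}
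If $a\neq1$, then $G_I$ is a function of $\Omega I$ with constant coefficients. Conversely, $\Omega I$ is recovered from $G_I$ using constant coefficients and, when $m=0$, the map $L_1$. So~\eqref{eqn:DeltaG} implies~\eqref{eqn:estimate} at $q$. The constants depend only on the local geometry and on bounds at $q$ for $\kappa$, $L_1$, $L_2$ and two of their derivatives.

In situation (2), $\ker G$ has the largest rank allowed by the nullity on a dense set, and hence everywhere by semicontinuity. By~\eqref{eqn:factor}, $Y(\cdot,\cdot,\omega)$ and $Z_I$ vanish on $\ker G$ on a dense set, and hence everywhere. Since $G$ has constant rank, smooth maps $L_1,L_2$ exist.

In situation (1), it suffices by continuity to prove a locally uniform estimate at the points $q$ of the dense set. Let $u\cdot(1,K,\ast)$ be the parallel section through $I_\ast(q)$. The derivatives of $K$ at $q$ are bounded locally uniformly in $q$, because $I_\ast$ is continuous and $\sigma>0$. If $a\neq1$, then~\eqref{eqn:factor} supplies $L_1$ and $L_2$, and we are done.

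If $a=1$, we use the freedom in $\kappa$. We have $du=-uK$ and $\nabla K=K\otimes K-Q$. Hence $\kappa=|K|^2+cu^{-2}$ satisfies $\beta_{(1,K)}=0$ for every constant $c$, and~\eqref{eqn:factor} and~\eqref{eqn:DeltaG} hold. Given $I\in\mE_q$, put $\omega'=\omega-\sigma K$. Choose $c$ so that $\kappa(q)=Q(\omega',\omega')/|\omega'|^2$, or so that $\kappa(q)=0$ if $\omega'=0$. Then $\kappa$ and its derivatives at $q$ are locally uniformly bounded. By~\eqref{eqn:F},
\[ F_I(x,\omega',\omega')=|\omega'|^2\beta_I(x)\quad\text{at }q, \]
so $|\beta_I|\leq C|F_I|$ there. Next,
\[ (\delta G_I-\delta F_I)(y,w)=(\nabla_w\beta_I)(y)-(\delta\beta_I)\lp y,w\rp \]
determines $\nabla\beta_I$. So the first inequality in~\eqref{eqn:DeltaG} gives $|\nabla\beta_I|\leq C(|F_I|+|\nabla F_I|)$ at $q$. Thus $G_I$ and $\nabla G_I$ are bounded by $C|\Phi_1(I)|$ at $q$. As $F_I$ is a function of $G_I$ with constant coefficients, the second inequality in~\eqref{eqn:DeltaG} gives~\eqref{eqn:estimate}.
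\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
If positive scales exist locally, we patch the corresponding parallel sections with a partition of unity to obtain $I$. Conversely, let $I$ be given. By Proposition~\ref{prop:stable}, its value at each regular point is the value of a local parallel section. By Lemma~\ref{lem:estimate} and Proposition~\ref{prop:continuation}, such values form a smooth subbundle. This subbundle contains $I$ on a dense set, and hence everywhere. So at each point there is a local parallel section with $\sigma>0$. If $M$ is simply connected, these sections extend to $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:determinant}]
The condition $\Lambda^{\rk\mE}\Phi_r=0$ is closed, and it is equivalent to $\mK_r\neq0$. So it follows from the existence of scales near the points of a dense set. Conversely, if it holds, Proposition~\ref{prop:stable} gives a scale near each regular point, and these scales are nonzero on dense subsets of their domains. The global statement now follows from Lemma~\ref{lem:estimate} and Proposition~\ref{prop:continuation}.
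\end{proof}

\section{Optimality of the Order}
\label{sec:examples}

\begin{thm}
\label{thm:optimal}
Let $j\geq1$ and $n\geq2j+7$. Let $m\in\bR\cup\{\infty\}$ satisfy $m+n\notin\{2,2j+6\}$, and let $\mu\in\bR$. If $m=0$, assume $n\geq2j+8$. If $m=\infty$, assume $\mu\neq0$. Then there is a real analytic Riemannian $n$-manifold of constant nullity $2j$ such that:
\begin{enumerate}
\item $\mK_j$ is a line bundle spanned by a section with $\sigma>0$;
\item $\mK_{j+1}=0$, so no open subset admits a quasi-Einstein scale;
\item at each point, the $(j+3)$-jet of the metric is the jet of a metric which admits a positive quasi-Einstein scale.
\end{enumerate}
\end{thm}

Take $j=\lfloor\nu/2\rfloor=r-1$. The metrics in (3) have nullity at most $\nu$ near the given point. So every necessary condition on the $(r+2)$-jets of metrics of nullity at most $\nu$ is satisfied by our example, and none is sufficient.

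The construction draws on three known devices. These are the description of elliptic submanifolds of rank two by Frenet frames over a surface~\cite{DF}, the flat fibers with holomorphically varying modulus of~\cite{GSVY}, and the warped products carrying several scales of~\cite{HPW}.

\subsection{A connection over a surface}

Let $s=j+2$. Put $\epsilon=1$ if $m$ is finite and $\epsilon=0$ if $m=\infty$. Let $z=z_1+iz_2$ with $z_2>0$. On a small interval, choose functions $b_k>0$ and $c_k$ of $z_2$, for $0\leq k<s$, which solve the Toda-type system
\begin{equation}
\label{eqn:toda}
\begin{aligned}
b_k'&=(c_{k+1}-c_k)b_k, & c_k'&=2b_k^2-2b_{k-1}^2\quad(0<k<s-1),\\
c_0'&=2b_0^2+\frac1{2z_2^2}, & c_{s-1}'&=\epsilon b_{s-1}^2-2b_{s-2}^2 .
\end{aligned}
\end{equation}
Here $c_s=b_{-1}=0$. Over the corresponding strip, let $\mV=\bC^s\oplus\bR$ be the trivial bundle, with sections $\xi=(\xi_0,\dotsc,\xi_s)$ and connection
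\begin{align*}
(\nabla\xi)_k&=d\xi_k+ic_k\xi_k\,dz_1+b_k\xi_{k+1}\,dz-b_{k-1}\xi_{k-1}\,d\bar z\qquad(k<s),\\
(\nabla\xi)_s&=d\xi_s-\epsilon b_{s-1}\Rea(\xi_{s-1}\,d\bar z).
\end{align*}
For $\epsilon=1$ it preserves the Euclidean metric. For $\epsilon=0$ it preserves $\bC^s$ and the metric on $\bC^s$. The equations for $b_k'$ say that the off-diagonal entries of the curvature vanish. The equations for $c_k'$ then give
\begin{equation}
\label{eqn:RV}
R^{\mV}\xi=\Bigl(-\frac{i\xi_0}{2z_2^2}\,dz_1\wedge dz_2,\,0,\dotsc,0\Bigr).
\end{equation}
Let $\mV_k=\{\xi_0=\dots=\xi_{k-1}=0\}$. For a section $\xi$ of $\mV_k$ with $1\leq k\leq s$, we have
\begin{equation}
\label{eqn:shift}
\nabla\xi\in T^\ast\otimes\mV_{k-1},\qquad(\nabla\xi)_{k-1}=b_{k-1}\xi_k\,dz .
\end{equation}

Consider the $2s$-dimensional manifold
\[ P=\Bigl\{(z,\zeta)\in\mV:\ \zeta_0=0,\ \zeta_1\neq0,\ \zeta_s>0,\ \epsilon\textstyle\sum_{k<s}|\zeta_k|^2+\zeta_s^2=1\Bigr\}. \]
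Pull $\mV$ back to $P$, and let $\theta=\nabla\zeta$ be the derivative of the tautological section. Since $\theta_0=b_0\zeta_1\,dz$, the map $\theta$ is injective. Its image is $\zeta^\perp$ if $\epsilon=1$ and $\bC^s$ if $\epsilon=0$. Thus $h=|\theta|^2$ is a metric on $P$, and $\mV=\bR\zeta\oplus\theta(TP)$. By~\eqref{eqn:RV}, $d^\nabla\theta=R^{\mV}\zeta=0$. So the metric connection induced on $TP$ is torsion free; that is,
\begin{equation}
\label{eqn:gauss}
\nabla_y\bigl(\chi\zeta+\theta(\eta)\bigr)=\bigl(y\chi-\epsilon h(\eta,y)\bigr)\zeta+\theta\bigl(\nabla^h_y\eta+\chi y\bigr).
\end{equation}
It follows that the curvature of $h$ is that of constant curvature $\epsilon$, plus the term~\eqref{eqn:RV}. That term is supported on the plane $(\ker dz)^\perp$, and so
\begin{equation}
\label{eqn:Rich}
\Ric_h=\epsilon(2s-1)h+\frac{|dz|^2}{2z_2^2}.
\end{equation}

The map $z\colon P\to\bC$ is a horizontally conformal submersion. Its fibers are totally geodesic by~\eqref{eqn:gauss}, because $(\nabla_y\xi)_0=y\xi_0$ for $y\in\ker dz$. Hence it is a harmonic morphism~\cite{BE}: it intertwines the Laplacians up to a positive factor.

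\subsection{The metrics}

Assume for now that $m\neq0$, and let $\ell=n-1-2s\geq2$. On $\bR^\ell$ consider the flat metrics
\[ \gamma=z_2^{-1}|dy_1+z\,dy_2|^2+dy_3^2+\dots+dy_\ell^2 . \]
Regard $\gamma$ as a matrix function on $P$, and put $\Lambda=\gamma^{-1}d\gamma$. Then $\det\gamma=1$ and $\frac14\tr(\Lambda\otimes\Lambda)=|dz|^2/(2z_2^2)$. The form $\Lambda$ is coclosed on the half-plane, by direct calculation, and hence also on $P$.

When $\det\gamma=1$, the Ricci tensor of $h+\gamma$ on $P\times\bR^\ell$ is block diagonal, with blocks $\Ric_h-\frac14\tr(\Lambda\otimes\Lambda)$ and $-\frac12\delta\Lambda$. By~\eqref{eqn:Rich}, it therefore equals $\epsilon(2s-1)h$. Moreover, both factors have minimal leaves. So the metric
\[ g=dt^2+\varphi(t)^2h+\psi(t)^2\gamma \]
has the Ricci tensor of a doubly warped product. With $\tau_1=\varphi'/\varphi$ and $\tau_2=\psi'/\psi$, its eigenvalues on $\partial_t$, $TP$ and $\bR^\ell$ are
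\begin{equation}
\label{eqn:ricci}
\begin{gathered}
-2s\frac{\varphi''}\varphi-\ell\frac{\psi''}\psi,\qquad
-\frac{\varphi''}\varphi+(2s-1)\Bigl(\frac\epsilon{\varphi^2}-\tau_1^2\Bigr)-\ell\tau_1\tau_2,\\
-\frac{\psi''}\psi-(\ell-1)\tau_2^2-2s\tau_1\tau_2 .
\end{gathered}
\end{equation}

\emph{Finite $m$.} We require the eigenvalues of $aQ$ to be $\varphi''/\varphi$, $\tau_1^2-\varphi^{-2}$ and $\tau_1\tau_2$, respectively. Put $L=2s+a^{-1}=2j+6-m-n\neq0$ and $H=L\tau_1+\ell\tau_2$. By~\eqref{eqn:ricci}, the requirement is equivalent to the system
\[ \tau_1'=(L-1)\varphi^{-2}-H\tau_1-\mu,\qquad\tau_2'=-H\tau_2-\mu, \]
together with the vanishing of
\[ \mathcal C=L(L-1)(\varphi^{-2}-\tau_1^2)-2L\ell\tau_1\tau_2-\ell(\ell-1)\tau_2^2-(L+\ell-1)\mu . \]
The system implies $\mathcal C'=-2H\mathcal C$, so it suffices to impose $\mathcal C=0$ initially. Choose initial data with $\varphi^{-2}=1+\tau_1^2$ and $\tau_2$ large, and solve $\mathcal C=0$ for $\tau_1$. Then $|\tau_1\tau_2|$ is large, and the initial eigenvalues of $aQ$ are
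\[ L-1-\mu-\ell\tau_1\tau_2,\qquad-1,\qquad\tau_1\tau_2 . \]
Thus, on a short interval, $TP$ is a full eigenspace of $Q$. Summing the eigenvalues gives $a\tr Q=(a^{-1}-1)(\varphi^{-2}-\tau_1^2)-\mu$, so $R=(n-1)\mu$ in the static case. Define $\iota\colon\mV\to\mE$ by
\[ \iota\bigl(\chi\zeta+\theta(\eta)\bigr)=\bigl(\varphi\chi,\ -a^{-1}\varphi'\chi\,\partial_t+c\,\eta\bigr),\qquad c=-(a\varphi)^{-1}. \]

\emph{The case $m=\infty$.} Let $\varphi=1$, and solve
\[ \psi''/\psi=f'\tau_2-(\ell-1)\tau_2^2-\mu,\qquad f''=\mu+\ell\psi''/\psi \]
for $\psi(t)$ and $f(t)$, with $\tau_2=1$ and $f'$ large initially. By~\eqref{eqn:ricci}, $TP=\ker\Ric$ on a short interval, so it is again a full eigenspace of $Q$. Define
\[ \iota\bigl(\chi\zeta+\theta(\eta)\bigr)=\bigl(\chi,\ \chi f'\partial_t+c\,\eta\bigr),\qquad c=-\mu . \]

In both cases $c\neq0$ and $\iota$ is injective. Let $y,\eta$ be vector fields on $P$, and let $w$ be a constant vector field on $\bR^\ell$. The Levi-Civita connection of $g$ satisfies
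\begin{gather*}
\nabla_y\eta=\nabla^h_y\eta-\varphi\varphi'h(y,\eta)\partial_t,\qquad\nabla_w\eta=\nabla_\eta w=\tfrac12\Lambda(\eta)w,\\
\nabla_y\partial_t=\tau_1y,\qquad\nabla_w\partial_t=\tau_2w,\qquad\nabla_{\partial_t}\partial_t=0 .
\end{gather*}
Substituting into~\eqref{eqn:D} and using~\eqref{eqn:gauss}, we find for every section $\xi=\chi\zeta+\theta(\eta)$ of $\mV$ over $P$ that
\begin{equation}
\label{eqn:iota}
D_{\partial_t}\iota\xi=0,\qquad D_y\iota\xi=\iota\nabla_y\xi,\qquad D_w\iota\xi=\bigl(0,\tfrac c2\Lambda(\eta)w\bigr).
\end{equation}
At a given $z$, the matrix $\Lambda(\eta)$ is an injective linear function of $dz(\eta)=\xi_0/(b_0\zeta_1)$.

\begin{lem}
\label{lem:example}
The metric $g$ has nullity $2j$, and $\mK_k=\iota\mV_{k+2}$ for $0\leq k\leq j+1$, where $\mV_{s+1}=0$.
\end{lem}

\begin{proof}
By~\eqref{eqn:iota}, $D\iota=\iota\nabla$ on sections of $\mV_1$. So~\eqref{eqn:shift} and~\eqref{eqn:RV} give $\iota\mV_2\subset\mK_0$.

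Conversely, suppose that $\iota\xi\in\mK_0$ at some point. Let $y$ generate the rotations $\zeta_1\mapsto e^{i\vartheta}\zeta_1$, so that $dz(y)=0$. By~\eqref{eqn:iota}, $\Omega(y,w)\iota\xi=(0,\frac c2\Lambda(\eta')w)$, where
\[ dz(\eta')=y\Bigl(\frac{\xi_0}{b_0\zeta_1}\Bigr)-\frac{y\xi_0}{b_0\zeta_1}=-\frac{i\xi_0}{b_0\zeta_1}. \]
Hence $\xi_0=0$ at the point, and we may extend $\xi$ as a section of $\mV_1$. For any $y\in TP$ we then have $\Omega(y,w)\iota\xi=-D_w\iota\nabla_y\xi$. By~\eqref{eqn:shift}, this vanishes for all $y$ and $w$ only if $\xi_1=0$. Thus $\mK_0\cap\iota\mV=\iota\mV_2$.

The bundle $\mV_2$ has rank $2j+1\geq3$, so $\iota\mV_2$ contains a nonzero element $(0,\omega)$, and $\omega\in TP$. By Lemma~\ref{lem:nullity}, $\mN\subset TP$, whence $\mK_0\cap\{\sigma=0\}\subset\iota\mV$. The element $\iota(0,\dotsc,0,1)$ of $\mK_0$ has $\sigma=\varphi\zeta_s>0$. It follows that $\mK_0=\iota\mV_2$ and that the nullity is $2j$. The formula for $\mK_k$ follows by induction from~\eqref{eqn:next} and~\eqref{eqn:shift}.
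\end{proof}

\subsection{Jets of quasi-Einstein metrics}

The next proposition adapts Gasqui's formal integrability of the Einstein equation~\cite{Gasqui}. As in~\cite{DeTurck}, we use Malgrange's form of the Cartan--K\"ahler theorem~\cite[Appendix]{Malgrange}. It concerns a finite jet which solves a real analytic system and its derivatives to the corresponding order. If every finite prolongation of this jet as a solution can be prolonged one step further, then it is the jet of an analytic solution.

\begin{prop}
\label{prop:jets}
Let $m\neq0$. If $\mK_j$ contains an element with $\sigma\neq0$ at $p$, then $g$ has the same $(j+3)$-jet at $p$ as a metric admitting a positive quasi-Einstein scale.
\end{prop}

\begin{proof}
Write $E(g,f)=Q+\nabla^2f-a\,df\otimes df$. By Lemma~\ref{lem:jets}, there is a section with $DI=O(j+2)$ and $\sigma(p)\neq0$. The one-form $K=\omega/\sigma$ satisfies $Q+\nabla K-aK\otimes K=O(j+2)$. Hence $dK=O(j+2)$, and the Poincar\'e lemma gives $f$ with $K=df+O(j+3)$. Thus $E(g,f)=O(j+2)$.

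Now let $(g,f)$ be any pair with $E=O(k)$, where $k\geq j+2$. We claim that adding homogeneous polynomials of degree $k+2$ achieves $E=O(k+1)$. Let $\mathsf B=\delta-\frac12d\tr$. The contracted Bianchi identity gives
\begin{equation}
\label{eqn:closed}
e^{-2af}\bigl(\mathsf BE-E(\nabla f)\bigr)=\tfrac12d\bigl(e^{-2af}(\Delta f-|\nabla f|^2)\bigr)+\mu e^{-2af}df ,
\end{equation}
and the right side is closed. From now on, operators are those of the constant metric $g(p)$, in orthonormal coordinates. If $E_k$ is the leading homogeneous part of $E$, then $\mathsf BE_k$ is closed by~\eqref{eqn:closed}.

We have $\mathsf B\nabla^2\dot f=\frac12d\Delta\dot f$, and $\Delta$ is surjective on polynomials. So we can choose $\dot f$ of degree $k+2$ such that $T=E_k+\nabla^2\dot f$ satisfies $\mathsf BT=0$. Choose a symmetric tensor $\dot g$ of degree $k+2$ with $\Delta\dot g=2T$. The one-form $\mathsf B\dot g$ is harmonic. Each $\partial_i$ is surjective on harmonic polynomials, so $\mathsf B\dot g$ is the divergence of a diagonal harmonic tensor. Since $n\geq3$, trace reversal is invertible, and we may subtract a harmonic tensor from $\dot g$ to arrange that $\mathsf B\dot g=0$. The linearized Ricci tensor of $\dot g$ is then $-\frac12\Delta\dot g=-T$. This proves the claim.

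Malgrange's theorem now gives an analytic solution of $E=0$ with the required jet. If $a=1$, then~\eqref{eqn:closed} and $\tr E=0$ show that $e^{-2f}(R-(n-1)\mu)$ is constant. It vanishes at $p$, so the solution is static.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
For $m\neq0$, combine Lemma~\ref{lem:example} and Proposition~\ref{prop:jets}.

For $m=0$ the constant $\mu$ affects only the splitting of $\mE$, so we take $\mu=0$. Let $M$ be the example of dimension $n-1$ with $m=1$ and $\mu=0$. Let $M'=M\times\bR$, and let $e$ be the unit vector along $\bR$. The two problems have the same $a$ and $\kappa$. For $x,y,\omega\in TM$,
\[ A'(x,y)\omega=A(x,y)\omega,\qquad A'(x,y)e=0,\qquad A'(x,e)e=a(Q-\kappa g)x . \]
The tensor $Q-\kappa g$ is nonzero and annihilates $\mN$, so $\mN'=\mN$. Sections $I$ of $\mK_0$ have $\beta_I=0$, and hence $D'(I,0)=(DI,0)$ and $G'_{(I,0)}=0$. By~\eqref{eqn:Omega0} and~\eqref{eqn:factor}, $\mK_0'=\mK_0\oplus\bR X$. Since $D'_eX=(0,e,0)\notin\mK_0'$, it follows from~\eqref{eqn:next} that $\mK_k'=\mK_k$ for $k\geq1$. This proves (1) and (2). Finally, a solution of $\nabla^2u=au\Ric$ on $M$ solves the same equation on $M\times\bR$. So (3) follows by taking products with $\bR$.
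\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

Our results determine the optimal order as a function of the nullity. They leave three points open.

First, as a function of the dimension alone, they determine the order only up to an additive constant. For example, let $n\geq9$, and consider finite $m>0$, static metrics, or solitons with $\mu\neq0$. The least $r$ for which $\Phi_r$ is sharp on all $n$-manifolds then satisfies
\[ \lfloor(n-5)/2\rfloor\leq r\leq\lfloor n/2\rfloor . \]
In dimension three, the upper bound shows that one derivative suffices for static metrics, with no assumption on the Ricci eigenvalues.

Second, Theorem~\ref{thm:positive} applies to steady solitons, but the map $\iota$ degenerates when $m=\infty$ and $\mu=0$. We do not know whether fewer derivatives suffice in that case.

Third, for smooth metrics the vanishing of the polynomial invariants of Theorem~\ref{thm:determinant} is shown to give a global scale only when the nullity is constant and $m\neq1-n$. In general we obtain scales on an open dense set, and the conclusion at every point uses the continuous section of Theorem~\ref{thm:positive}.

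\begin{thebibliography}{99}

\bibitem{Alexakis} S.~Alexakis, \emph{Unique continuation for the vacuum Einstein equations}, arXiv:0902.1131.

\bibitem{Alt} J.~Alt, \emph{The geometry of conformally Einstein metrics with degenerate Weyl tensor}, arXiv:math/0608598.

\bibitem{BE} P.~Baird and J.~Eells, \emph{A conservation law for harmonic maps}, Geometry Symposium, Utrecht 1980, Lecture Notes in Math. 894, Springer, 1981, 1--25.

\bibitem{BT} R.~Bartnik and P.~Tod, \emph{A note on static metrics}, Classical Quantum Gravity 23 (2006), 569--571.

\bibitem{CaseT} J.~S. Case, \emph{Smooth metric measure spaces, quasi-Einstein metrics, and tractors}, arXiv:1110.3009.

\bibitem{Case} J.~S. Case, \emph{Sharp metric obstructions for quasi-Einstein metrics}, arXiv:1110.3010.

\bibitem{DF} M.~Dajczer and L.~A. Florit, \emph{A class of austere submanifolds}, Illinois J. Math. 45 (2001), 735--755.

\bibitem{DeTurck} D.~M. DeTurck, \emph{Existence of metrics with prescribed Ricci curvature: local theory}, Invent. Math. 65 (1981), 179--207.

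\bibitem{GHV} A.~Garc\'ia-Parrado, J.~Herrera and M.~Vadillo, \emph{Conformal Einstein spaces and conformally covariant operators}, arXiv:2601.17044.

\bibitem{Gasqui} J.~Gasqui, \emph{Sur la r\'esolubilit\'e locale des \'equations d'Einstein}, Compositio Math. 47 (1982), 43--69.

\bibitem{Gover} A.~R. Gover, \emph{Almost conformally Einstein manifolds and obstructions}, arXiv:math/0412393.

\bibitem{GN} A.~R. Gover and P.~Nurowski, \emph{Obstructions to conformally Einstein metrics in $n$ dimensions}, J. Geom. Phys. 56 (2006), 450--484.

\bibitem{GSVY} B.~R. Greene, A.~Shapere, C.~Vafa and S.-T. Yau, \emph{Stringy cosmic strings and noncompact Calabi--Yau manifolds}, Nuclear Phys. B 337 (1990), 1--36.

\bibitem{HPW} C.~He, P.~Petersen and W.~Wylie, \emph{Warped product rigidity}, arXiv:1110.2455.

\bibitem{Hormander} L.~H\"ormander, \emph{Linear Partial Differential Operators}, Springer, 1963.

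\bibitem{Kotschwar} B.~Kotschwar, \emph{Ricci flow and the holonomy group}, J. Reine Angew. Math. 690 (2014), 133--161.

\bibitem{KNT} C.~N. Kozameh, E.~T. Newman and K.~P. Tod, \emph{Conformal Einstein spaces}, Gen. Relativity Gravitation 17 (1985), 343--352.

\bibitem{Listing} M.~Listing, \emph{Conformal Einstein spaces in $N$-dimensions}, Ann. Global Anal. Geom. 20 (2001), 183--197.

\bibitem{Malgrange} B.~Malgrange, \emph{\'Equations de Lie. II}, J. Differential Geom. 7 (1972), 117--141.

\bibitem{Nomizu} K.~Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. (2) 72 (1960), 105--120.

\end{thebibliography}
\end{document}
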